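\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sy}{\mathrm{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wG}{\widetilde{\Gamma}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
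\title[Subgroups of $\SO(7)$ elementwise conjugate into $\Gtwo$]{A short proof of Chenevier's theorem on subgroups of $\SO(7)$ elementwise conjugate into $\Gtwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chenevier determined the subgroups of $\SO(7)$ which lie in no conjugate of $\Gtwo$ although each of their elements lies in one. He also solved this problem over any algebraically closed field of characteristic $\neq 2$, under a semisimplicity assumption. We give a short, self-contained proof of his theorem in that generality. It rests on two counts of invariants. The first places any exceptional group inside $\SO_3\times\SO_4$. The second compares three $3$-dimensional representations of the group and leaves only two cases, from which the list of exceptions is read off.
\end{abstract}

\maketitle

\section*{Introduction}

The automorphism group of Cayley's octonions acts on the space $\R^7$ of pure octonions, and its conjugates in $\SO(7)$ are called the \emph{$\Gtwo$-subgroups}. A subgroup of $\SO(7)$ can be covered by $\Gtwo$-subgroups without lying in any one of them. Chenevier \cite{Ch} found all such groups. They come from three embeddings into $\SO(7)$, each determined up to conjugacy by the resulting representation on $\CC^7$:

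\smallskip
--- the embedding $\rho_0$ of $\Z/4\Z\times\Z/2\Z$ in which each nontrivial character occurs once;

\smallskip
--- the embedding $\rho_1$ of $\GL_2(\Z/3\Z)$ made of the three irreducible representations of dimension $2$ and of the character of order $2$;

\smallskip
--- the embedding $\rho_2$ of the group $\OO(2)^\pm\subset\GL_2(\CC)$ generated by $\OO(2)$ and $\sqrt{-1}$, made of the tautological representation, its dual, and the three characters of order $2$.

\smallskip
\noindent We write $\mu:\OO(2)^\pm\to\{\pm1\}$ for the similitude factor, whose kernel is $\OO(2)$, and $\mathrm D_8$ for the dihedral group with $8$ elements.

\begin{thmintro}[Chenevier]\label{A}
Suppose that a subgroup $\Gamma\subset\SO(7)$ is covered by $\Gtwo$-subgroups. Then $\Gamma$ lies in no $\Gtwo$-subgroup if and only if it is conjugate to
\[\rho_0(\Z/4\Z\times\Z/2\Z),\quad \rho_1(\GL_2(\Z/3\Z)),\quad \rho_1(\SL_2(\Z/3\Z)),\]
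or to $\rho_2(\Delta)$ for a nonabelian $\Delta\subset\OO(2)^\pm$ with $\Delta\not\simeq\mathrm D_8$ and $\mu(\Delta)=\{\pm1\}$.
\end{thmintro}

This follows from the main theorem of \cite{Ch}, which concerns a nondegenerate quadratic space $E$ of dimension $7$ over an algebraically closed field $k$ (necessarily of characteristic $\neq2$). Let $W$ be the $8$-dimensional spin representation of $\Spin(E)$. For $\Gamma\subset\SO(E)$, with inverse image $\wG\subset\Spin(E)$, Chenevier's semisimplicity assumption reads
\begin{equation}\tag{S}
E,\ \Sym^2E,\ \Lambda^3E\ \text{and}\ W\ \text{are semisimple representations of}\ \wG .
\end{equation}

\begin{thmintro}[Chenevier]\label{B}
Suppose that $\Gamma\subset\SO(E)$ satisfies {\rm (S)}, and that the characteristic polynomials of its elements all occur in a $\Gtwo$-subgroup of $\SO(E)$. Then $\Gamma$ lies in no $\Gtwo$-subgroup if and only if it is conjugate to the analogue over $k$ of one of the groups listed in Theorem~\ref{A}.
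\end{thmintro}

The list is written out in Theorem~\ref{main}, which is \cite[Thm.~4.18]{Ch}. The only earlier proof we know is the original one. It treats in turn the four possible values of the Witt index of $\Gamma$, that is, of the largest dimension of a stable totally isotropic subspace of $E$. It subdivides further according to the irreducible summands of $E$, and for irreducible $E$ it invokes the classification of alternating trilinear forms in dimension $7$ \cite{CH}. The proof given here needs neither this case analysis nor that classification. It has two steps.

The first step decomposes $W$ rather than $E$. Let $\sy(U)$ be the dimension of the space of invariant symmetric bilinear forms on a representation $U$. The hypotheses of Theorem~\ref{B} give $\sy(W)>\sy(E)$. On the other hand, a look at the orthogonal summands of $W$ shows that $\sy(W)\le\sy(E)$ unless $\Gamma$ is conjugate into $\Gtwo$ or into $\SO_3\times\SO_4$ (\S\ref{step1}).

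The second step takes place in $\SO_3\times\SO_4$. This group has three natural representations of dimension $3$: the standard representation $X$ of $\SO_3$, and the two halves $Y,Z$ of the exterior square of the standard representation of $\SO_4$. A subgroup $\Gamma$ lies in a $\Gtwo$-subgroup exactly when $X\simeq Y$ or $X\simeq Z$ on $\Gamma$, whereas the hypothesis on its elements gives only
\begin{equation}\tag{$*$}
(X-Y)(X-Z)=0
\end{equation}
in its representation ring. So the exceptions come from zero divisors. Taking invariants in $(*)$ shows that for an exceptional group one of $Y,Z$ has the form $1\oplus\epsilon\oplus\epsilon$ (\S\ref{step2}). Say this is $Y$. According as $X$ and $Z$ do or do not share a constituent, we then arrive at a subgroup of the image of $\rho_2$, or at $\GL_2(\Z/3\Z)$ and $\SL_2(\Z/3\Z)$ (\S\ref{step3}).

Several ingredients come from \cite{Ch}, and we reprove all those we use. Lemma~\ref{line}, Lemma~\ref{sym} and Proposition~\ref{crit}\,(iii) correspond to Corollary~3.8, Lemma~4.2 and Lemma~3.2 there. The criterion ``$X\simeq Y$ or $X\simeq Z$'' appears, for Witt indices $2$ and $0$, in \cite[Props.~4.22 and 4.29]{Ch}. Counting invariants is Chenevier's main tool for Witt indices $0$ and $1$, and an unfactored form of $(*)$ occurs in the proof of \cite[Cor.~4.30]{Ch}. The way we obtain $\mathfrak A_4$ from a cubic self-twist follows \cite[Prop.~4.20]{Ch}. The octonion geometry of \S\ref{octonions} is classical: over $\R$, it is that of the cross product and of the Cayley form studied by Harvey and Lawson \cite{HL}. Our contribution is the reduction of the whole problem to $\SO_3\times\SO_4$, and the use of the factorization $(*)$ to treat all the subgroups of that group at once. For the neighbouring problem of element-conjugate morphisms into $\Spin(7)$, see \cite{CG}.

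\tableofcontents

\section{Preliminaries on orthogonal representations}

\subsection{Conventions}
Throughout, $k$ is an algebraically closed field of characteristic $\neq2$. The bilinear form of a quadratic form $q$ is normalized by $\langle x,x\rangle=q(x)$. Representations are finite dimensional, and a \emph{character} is a representation of dimension $1$. We write $f\sim f'$ when two endomorphisms have the same characteristic polynomial.

We use Clifford's theorem that a semisimple representation stays semisimple on a normal subgroup. We also use the Brauer--Nesbitt theorem \cite[\S20, no.~6]{Bou}: two representations $U,U'$ of a group $\Gamma$ with the same characteristic polynomials have the same composition factors. For such a pair, the spaces of invariants therefore satisfy
\begin{equation}\label{BN}
\dim U^\Gamma\le\dim U'^{\,\Gamma}\qquad\text{if $U'$ is semisimple.}
\end{equation}

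An \emph{orthogonal representation} is one equipped with an invariant nondegenerate quadratic form. It is selfdual. Its \emph{orthogonal summands} are its nondegenerate stable subspaces, and it is \emph{minimal} if it is nonzero and has no nonzero proper orthogonal summand. With $\sy$ as in the introduction, we have
\begin{equation}\label{sadd}
\sy(U\perp U')=\sy(U)+\sy(U')+\dim\mathrm{Hom}_\Gamma(U,U').
\end{equation}
In particular, an orthogonal sum of $n$ nonzero terms has $\sy\ge n$. The next two lemmas are standard.

\begin{lemma}\label{conj}
Let $U$ be a nondegenerate quadratic space of odd dimension. Two morphisms $r,r':\Gamma\to\SO(U)$ which are isomorphic as representations are conjugate under $\SO(U)$.
\end{lemma}

\begin{proof}
Let $f$ be an isomorphism from $r$ to $r'$, with adjoint $f^*$. The invertible operator $f^*f$ has a square root $h$ which is a polynomial in $f^*f$. Like $f^*f$, the operator $h$ is self-adjoint and commutes with $r$. So $\pm fh^{-1}$ are isometries conjugating $r$ to $r'$, and one of them has determinant $1$.
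\end{proof}

\begin{lemma}\label{minimal}
Let $U$ be a semisimple orthogonal representation.
\begin{itemize}
\item[(i)] A character $\chi$ with $\chi^2=1$ which occurs in $U$ occurs on a nonisotropic line.
\item[(ii)] If $U$ is minimal, then $\sy(U)=1$, and $U$ is either irreducible or isomorphic to $I\oplus I^*$ with $I$ irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $\chi$-isotypic component is orthogonal to the other ones, hence nondegenerate.

(ii) If $U$ is irreducible, apply Schur's lemma. Otherwise every irreducible subrepresentation is degenerate, hence totally isotropic. As they span $U$, two of them, $I$ and $J$, are not orthogonal. The pairing between $I$ and $J$ is then perfect, so $J\simeq I^*$, and $U=I\oplus J$ by minimality. An invariant symmetric form on $I$ can be written $\langle x,f(y)\rangle$ with $f:I\to J$ equivariant. The graph of $f$ is irreducible, hence totally isotropic, so this form is zero. The same holds for $J$. An invariant symmetric form on $U$ is thus determined by its restriction to $I\times J$, and Schur's lemma gives $\sy(U)=1$.
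\end{proof}

\section{Octonions, spinors and the subgroup $\SO_3\times\SO_4$}\label{octonions}

\subsection{The spin representation}
Let $M$ be the algebra of $2\times2$ matrices over $k$, with the quadratic form $\det$ and the involution $\bar m=\mathrm{tr}(m)-m$. Let $M^0$ be its subspace of trace zero. Up to isomorphism, the only octonion algebra over $k$ is $W=M\oplus M$, with product and norm
\begin{equation}\label{CD}
\begin{gathered}
(u,m)(w_1,w_2)=(uw_1-\bar w_2m,\ w_2u+m\bar w_1),\\
q(u,m)=\det u+\det m .
\end{gathered}
\end{equation}
The norm is multiplicative. With $\bar x=2\langle x,1\rangle-x$, one has
\begin{gather}
x(\bar xy)=q(x)y,\qquad \langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle,\label{id1}\\
\langle xy,x'y'\rangle+\langle xy',x'y\rangle=2\langle x,x'\rangle\langle y,y'\rangle,\label{id2}
\end{gather}
and the automorphisms of $W$ are isometries of determinant $1$. For these facts see \cite[Ch.~1 and Cor.~2.2.5]{SV}.

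All nondegenerate quadratic spaces of dimension $7$ over $k$ are isometric, so we take $E=1^\perp=M^0\oplus M$. The image of $\mathrm{Aut}(W)$ in $\SO(E)$ is denoted $\Gtwo$, and the \emph{$\Gtwo$-subgroups} are its conjugates.

For $v\in E$, let $L_v$ be left multiplication by $v$ on $W$. By \eqref{id1}, it is skew-adjoint and $L_v^2=-q(v)$. So $v\mapsto\sqrt{-1}\,L_v$ extends to the Clifford algebra of $E$. It identifies the even part, a simple algebra of dimension $64$, with $\mathrm{End}(W)$. Thus $W$ is the spin representation, and $\Spin(E)$ is the group of isometries of $W$ generated by the $L_uL_v$ with $q(u)=q(v)=1$. The surjection $\pi:\Spin(E)\to\SO(E)$ has kernel $\{\pm1\}$, and $h=\pi(g)$ satisfies
\begin{equation}\label{spin}
g(vw)=h(v)\,g(w)\qquad(v\in E,\ w\in W).
\end{equation}
Conversely, if $g\in\OO(W)$ and $h\in\SO(E)$ satisfy \eqref{spin}, then $g\in\Spin(E)$ and $\pi(g)=h$. Indeed, $g$ differs from a lift of $h$ by an isometry commuting with all the $L_v$, that is, by $\pm1$.

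We always let $\Spin(E)$ act on $E$ through $\pi$, and we set $\wG=\pi^{-1}(\Gamma)$ for a subgroup $\Gamma\subset\SO(E)$.

\begin{lemma}\label{line}
A subgroup $\Gamma\subset\SO(E)$ lies in a $\Gtwo$-subgroup if and only if $\wG$ stabilizes a nonisotropic line of $W$.
\end{lemma}

\begin{proof}
An automorphism $g$ of $W$ satisfies \eqref{spin} with $h=g_{|E}$, so it lies in $\Spin(E)$. If $g\in\Spin(E)$ fixes $1$, then \eqref{spin} shows first that $\pi(g)=g_{|E}$, and then that $g$ is an automorphism. So the stabilizer of the line $k1$ is $\pm\mathrm{Aut}(W)=\pi^{-1}(\Gtwo)$.

It remains to see that $\Spin(E)$ is transitive on nonisotropic lines. Let $q(w)=1$. The space $E\cap w^\perp$ has dimension $\ge6$, so it contains some $u$ with $q(u)=1$. Then $v=uw$ has norm $1$, it lies in $E$ by \eqref{id1}, and $L_uL_v(1)=-w$.
\end{proof}

\begin{lemma}\label{sym}
As a representation of $\Spin(E)$, the space of symmetric bilinear forms on $W$ is isomorphic to $1\oplus\Lambda^3E$.
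\end{lemma}

\begin{proof}
Identify this space, of dimension $36$, with that of self-adjoint operators. Map $1\oplus\Lambda^3E$ to it equivariantly by $1\mapsto\mathrm{id}$ and
\[u\wedge v\wedge w\longmapsto\tfrac12(L_uL_vL_w-L_wL_vL_u).\]
If $(e_i)$ is an orthonormal basis of $E$, the image contains $\mathrm{id}$ and the $L_{e_i}L_{e_j}L_{e_l}$ with $i<j<l$. These $36$ nonzero operators are linearly independent, because the group of diagonal matrices of $\SO(E)$ acts on them by distinct characters.
\end{proof}

\subsection{Orthogonal summands of $W$}
Let $\SO_3\times\SO_4$ denote the subgroup $\SO(M^0)\times\SO(M)$ of $\SO(E)$. By Witt's theorem, $\Gamma$ is conjugate into it if and only if $E$ has an orthogonal summand of dimension $3$ and trivial determinant.

\begin{lemma}\label{cross}
Let $\Gamma\subset\SO(E)$, let $U$ be an orthogonal summand of the representation $W$ of $\wG$, and let $\delta=\det U$.
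\begin{itemize}
\item[(i)] If $\dim U=2$, then $E$ has a stable nonisotropic line.
\item[(ii)] If $\dim U=3$, or if $\dim U=4$ and $\delta=1$, then $\Gamma$ is conjugate into $\SO_3\times\SO_4$.
\item[(iii)] If $\dim U=4$ and $\delta\neq1$, then $E\simeq\delta\perp\Lambda^2U$ as an orthogonal representation, and $U^\perp\simeq\delta\otimes U$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\omega:\Lambda^2W\to E$ by $\langle\omega(x\wedge y),v\rangle=\langle vx,y\rangle$ for all $v\in E$. This makes sense as $L_v$ is skew-adjoint, and $\omega$ is equivariant by \eqref{spin}. Let $(w_i)$ be an orthonormal basis of $U$. The $w_i\wedge w_j$ with $i<j$ are orthonormal for the natural form on $\Lambda^2U$. For $i\neq j$, \eqref{id1} gives
\[\omega_{ij}:=\omega(w_i\wedge w_j)=w_j\bar w_i=-\omega_{ji}.\]
Since $q$ is multiplicative, we have $\langle\omega_{ij},\omega_{il}\rangle=\langle w_j,w_l\rangle$ for $j,l\neq i$. So if $\dim U\le3$, then $\omega$ embeds $\Lambda^2U$ isometrically in $E$. This proves (i). It also proves (ii) for $\dim U=3$, since then $\det\Lambda^2U=\delta^2=1$.

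Let $\dim U=4$. For distinct $i,j,l,m$, \eqref{id2} gives $\langle\omega_{ij},\omega_{lm}\rangle=-\langle\omega_{lj},\omega_{im}\rangle$. Hence $\langle\omega_{ij},\omega_{lm}\rangle$ is alternating in the four indices. Put $\tau=\langle\omega_{12},\omega_{34}\rangle$. Recall that $\Lambda^2U=\Lambda_+\perp\Lambda_-$, where $\Lambda_\pm$ has the basis
\[w_1\wedge w_2\pm w_3\wedge w_4,\qquad w_1\wedge w_3\pm w_4\wedge w_2,\qquad w_1\wedge w_4\pm w_2\wedge w_3 .\]
The group $\SO(U)$ acts with determinant $1$ on each $\Lambda_\pm$, and the other elements of $\OO(U)$ exchange these two spaces. The inner products just computed show that on $\Lambda_\pm$ the map $\omega$ multiplies the quadratic form by $1\pm\tau$. One of these two factors is nonzero. If $\delta=1$, the corresponding $\omega(\Lambda_\pm)$ is an orthogonal summand of $E$ of dimension $3$ and determinant $1$, which proves (ii).

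If $\delta\neq1$, some element of $\wG$ exchanges $\Lambda_+$ and $\Lambda_-$, so $1+\tau=1-\tau$. Thus $\tau=0$, and $\omega$ embeds $\Lambda^2U$ isometrically in $E$. On the line $ke$ orthogonal to the image, $\wG$ acts by $(\det\Lambda^2U)^{-1}=\delta$. By definition of $\omega$, the invertible operator $L_e$ maps $U$ into $U^\perp$. So $U^\perp\simeq\delta\otimes U$ by \eqref{spin}.
\end{proof}

\subsection{The representations $X$, $Y$ and $Z$}\label{XYZ}
To $(a,b,c)\in\SL_2(k)^3$ we attach the isometries
\begin{align*}
h(u,m)&=(aua^{-1},\ cmb^{-1})&&\text{of }E,\\
g(w_1,w_2)&=(aw_1b^{-1},\ cw_2a^{-1})&&\text{of }W.
\end{align*}
They satisfy \eqref{spin}, as one sees from \eqref{CD} using $\bar a=a^{-1}$, $\bar b=b^{-1}$ and $\bar c=c^{-1}$. So $\pm g$ are the two lifts of $h$ to $\Spin(E)$. By the usual description of $\SO_3$ and $\SO_4$, the elements $h$ make up $\SO_3\times\SO_4$, and $h$ determines each of $a$ and $(b,c)$ up to sign.

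Write $\Ad$ for the action of $\GL_2(k)$ on $M^0$ by conjugation, and $\ad P=\Ad\circ P$ for a representation $P$ on $k^2$. We define three morphisms $\SO_3\times\SO_4\to\SO(M^0)$ by
\[X(h)=\Ad a,\qquad Y(h)=\Ad b,\qquad Z(h)=\Ad c .\]
We have $E=X\perp F$ with $F=C\otimes B^*$, where $B$ and $C$ are the $2$-dimensional representations of $\SL_2(k)^3$ given by $b$ and $c$. It follows that $\Lambda^2F\simeq Y\oplus Z$. Conjugation by the element $(u,m)\mapsto(-u,\bar m)$ of $\SO(E)$ preserves $X$ and exchanges $Y$ and $Z$.

Suppose that $b$ is diagonal, say $b=\mathrm{diag}(t^{-1},t)$, for every element of a subgroup $\Gamma$. Then $P=tc$ is a representation of $\Gamma$. Looking at the two columns of $m$, we find
\begin{equation}\label{levi}
\begin{gathered}
E\simeq X\oplus P\oplus P^*,\\
Y\simeq1\oplus\det P\oplus(\det P)^{-1},\qquad Z=\ad P,
\end{gathered}
\end{equation}
and the summand $P$ of $E$ is totally isotropic. Any pair of morphisms $X:\Gamma\to\SO(M^0)$ and $P:\Gamma\to\GL_2(k)$ comes in this way from a morphism $\Gamma\to\SO_3\times\SO_4$: write $P(\gamma)=tc$ with $\det c=1$.

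Following \cite{Ch}, we say that an element of $\SO(E)$ is \emph{of type $\Gtwo$} if its eigenvalues, with multiplicities, are $1,t^{\pm1},t'^{\pm1},(tt')^{\pm1}$ for some $t,t'\in k^\times$.

\begin{prop}\label{crit}
\begin{itemize}
\item[(i)] An element $h\in\SO_3\times\SO_4$ is of type $\Gtwo$ if and only if $X(h)\sim Y(h)$ or $X(h)\sim Z(h)$.
\item[(ii)] A subgroup $\Gamma\subset\SO_3\times\SO_4$ lies in a $\Gtwo$-subgroup if and only if $X\simeq Y$ or $X\simeq Z$ as representations of $\Gamma$.
\item[(iii)] If $g\in\Spin(E)$ and $\pi(g)$ is of type $\Gtwo$, then one of $\pm g$ has the same characteristic polynomial on $W$ as $\pi(g)$ has on $1\oplus E$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $x^{\pm1},y^{\pm1},z^{\pm1}$ be the eigenvalues of $a,b,c$. Those of $h$ are $1,t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}$ with $(t_1,t_2,t_3)=(x^2,yz,y/z)$. Such a list determines the $t_i$ up to order and inversion. So $h$ is of type $\Gtwo$ if and only if $t_1=t_2^{\pm1}t_3^{\pm1}$ for some choice of signs, that is, $x^2\in\{y^{\pm2},z^{\pm2}\}$.

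(ii) If $(w_1,w_2)$ spans a nonisotropic line stable by $\wG$, then so does $(w_1,0)$ or $(0,w_2)$. For $(w_1,0)$, this property means that $w_1$ is invertible and that $aw_1b^{-1}=\pm w_1$ throughout $\Gamma$. In other words, $\Ad w_1$ conjugates $Y$ to $X$. By Lemma~\ref{conj}, such a $w_1$ exists if and only if $X\simeq Y$. In the same way $(0,w_2)$ corresponds to $X\simeq Z$. Now apply Lemma~\ref{line}.

(iii) We may replace $g$ by its semisimple part. As $\SO_3\times\SO_4$ contains a maximal torus of $\SO(E)$, we may then assume that $g$ comes from a triple $(a,b,c)$. Its eight eigenvalues on $W$ are the $x^{\pm1}y^{\pm1}$ and $x^{\pm1}z^{\pm1}$. By (i) and symmetry, we may assume $x=\pm y$. Up to this common sign, the eigenvalues are then $1,1,x^{\pm2},y^{\pm1}z^{\pm1}$.
\end{proof}

\begin{remark}\label{type}
Apply (i) and (ii) to the group generated by a semisimple element. It follows that an element of $\SO(E)$ is of type $\Gtwo$ exactly when its characteristic polynomial is that of an element of $\Gtwo$.
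\end{remark}

\section{Proof of Theorem \ref{B}}

\subsection{The exceptional groups and the precise statement}\label{examples}
Let $\OO_2^\pm(k)\subset\GL_2(k)$ be the group of similitudes of the quadratic form $p_1p_2$ on $P=k^2$ whose factor $\mu$ is $\pm1$, and let $\epsilon=\det P$. This group consists of the diagonal and antidiagonal matrices of determinant $\pm1$, and the diagonal ones form the kernel of $\epsilon\mu$. By \S\ref{XYZ} there is an embedding $\rho_2:\OO_2^\pm(k)\to\SO_3\times\SO_4$ with
\[E\simeq X\oplus P\oplus P^*,\quad X\simeq\epsilon\oplus\mu\oplus\epsilon\mu,\quad Y\simeq1\oplus\epsilon\oplus\epsilon,\quad Z=\ad P .\]

For the next embedding we assume $\mathrm{char}\,k\neq3$. The quotient of $\GL_2(\Z/3\Z)$ by its center $\{\pm1\}$ is $\mathfrak S_4$, which maps onto $\mathfrak S_3$. Let $\sgn$ and $H_0$ be the sign character and the $2$-dimensional irreducible representation of $\mathfrak S_3$. The kernel of $\sgn$ in $\GL_2(\Z/3\Z)$ is $\SL_2(\Z/3\Z)$. By its character table, $\GL_2(\Z/3\Z)$ has two irreducible representations of dimension $2$ besides $H_0$. They are faithful, dual to each other, and of determinant $\sgn$. Call them $P_0$ and $P_0^*$. By \S\ref{XYZ} there is an embedding $\rho_1:\GL_2(\Z/3\Z)\to\SO_3\times\SO_4$ with
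\[E\simeq X\oplus P_0\oplus P_0^*,\quad X\simeq\sgn\oplus H_0,\quad Y\simeq1\oplus\sgn\oplus\sgn,\quad Z=\ad P_0 .\]
By Lemma~\ref{conj}, the representation $E$ determines each of $\rho_1$ and $\rho_2$ up to conjugacy in $\SO(E)$.

\begin{thm}\label{main}
Let $\Gamma\subset\SO(E)$ be a subgroup which satisfies {\rm (S)} and whose elements are all of type $\Gtwo$. Then $\Gamma$ falls under one and only one of these cases:
\begin{itemize}
\item[(a)] $\Gamma$ lies in a $\Gtwo$-subgroup;
\item[(b)] $\mathrm{char}\,k\neq3$, and $\Gamma$ is conjugate to $\rho_1(\GL_2(\Z/3\Z))$ or to $\rho_1(\SL_2(\Z/3\Z))$;
\item[(c)] $\Gamma\simeq\Z/4\Z\times\Z/2\Z$, and each of its seven nontrivial characters occurs in $E$;
\item[(d)] $\Gamma$ is conjugate to $\rho_2(\Delta)$ for a nonabelian subgroup $\Delta\subset\OO_2^\pm(k)$ with $\Delta\not\simeq\mathrm D_8$ and $\mu(\Delta)=\{\pm1\}$.
\end{itemize}
In cases {\rm (b)}, {\rm (c)} and {\rm (d)}, $\Gamma$ stabilizes a totally isotropic plane. So {\rm (a)} holds whenever the Witt index of $\Gamma$ is at most $1$.
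\end{thm}

We first decide which subgroups of the image of $\rho_2$ are exceptional.

\begin{prop}\label{dihedral}
For a subgroup $\Delta\subset\OO_2^\pm(k)$, the group $\rho_2(\Delta)$ lies in no $\Gtwo$-subgroup if and only if either $\Delta$ is as in {\rm (d)}, or $\Delta=\langle\sqrt{-1}\rangle\times\langle r\rangle$ with $r$ antidiagonal of order $2$. In the second case $\rho_2(\Delta)$ is as in {\rm (c)}.
\end{prop}

\begin{proof}
We apply Proposition~\ref{crit}\,(ii), restricting all representations to $\Delta$. We have $X\simeq Y$ if and only if $\mu=1$ or $\epsilon\mu=1$, which holds for none of the listed groups. So we may assume $\mu\neq1$ and $\epsilon\mu\neq1$, and we must decide when $X\simeq Z$. Choose an antidiagonal $r\in\Delta$.

Suppose that $\Delta$ is nonabelian. It then contains a nonscalar diagonal matrix, so $P$ is irreducible and $Z$ has no invariants. If $X\simeq Z$, we get $\epsilon\neq1$. Moreover, the scalars of $\Delta$ then form the group $\ker Z=\ker X$, which has index at most $4$, and which has order at most $2$ since $\epsilon=1$ on it. So $|\Delta|=8$. As $\det P\neq1$, the group $\Delta$ is not quaternion, hence $\Delta\simeq\mathrm D_8$. Conversely, if $\Delta\simeq\mathrm D_8$ then $\epsilon\neq1$, and each of $X$ and $Z$ is the sum of the three nontrivial characters.

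Suppose that $\Delta$ is abelian. Its diagonal elements commute with $r$, so they form a group of scalars $\Delta_0\subset\langle\sqrt{-1}\rangle$, of index $2$ in $\Delta$. Thus $Z\simeq1\oplus\epsilon\mu\oplus\epsilon\mu$. As $\mu\neq1$, we have $X\simeq Z$ if and only if $\mu=\epsilon\mu$. This says that $\mu(\Delta_0)=1$, or equivalently that $\sqrt{-1}\notin\Delta$. If $\sqrt{-1}\in\Delta$, we may take $r^2=1$. Then $P\oplus P^*$ is the sum of the four characters of order $4$, and $X$ is the sum of the three characters of order $2$.
\end{proof}

This shows that the four cases of the theorem exclude one another. Indeed, by Lemma~\ref{conj} the groups in (c) are all conjugate to the one just found, so neither (c) nor (d) is compatible with (a). Nor is (b), by Proposition~\ref{crit}\,(ii): the images of $\SL_2(\Z/3\Z)$ under $X,Y,Z$ have orders $3,1,12$. Finally, the groups in (c) are abelian, those in (d) are nonabelian with an abelian subgroup of index $2$, and $\SL_2(\Z/3\Z)$ has no abelian subgroup of index $\le2$. The last assertion of the theorem follows from \S\ref{XYZ}.

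\begin{remark}
The groups in (b), (c) and (d) do satisfy the hypotheses. If $Y(\gamma)\neq1$, then $X(\gamma)$ and $Y(\gamma)$ both have order $2$. If $Y(\gamma)=1\neq X(\gamma)$, then $X(\gamma)$ and $Z(\gamma)$ both have order $3$ for $\rho_1$, and both have order $2$ for $\rho_2$. So all elements are of type $\Gtwo$, by Proposition~\ref{crit}\,(i). Assumption (S) follows from Maschke's argument: either $\wG$ is finite of order invertible in $k$, or it has a subgroup of index $\le2$ lying in a torus.
\end{remark}

\emph{For the rest of this section, $\Gamma$ satisfies the hypotheses of Theorem~\ref{main} and lies in no $\Gtwo$-subgroup.} We have to show that (b), (c) or (d) holds.

\subsection{Reduction to $\SO_3\times\SO_4$}\label{step1}
By Proposition~\ref{crit}\,(iii), each element of $\wG$ has the same characteristic polynomial on the spaces of symmetric bilinear forms on $W$ and on $1\oplus E$, since the sign cancels. The first space is semisimple, by Lemma~\ref{sym} and (S). So \eqref{BN} gives
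\begin{equation}\label{count1}
\sy(W)\ \ge\ \sy(1\oplus E)\ >\ \sy(E).
\end{equation}

\begin{prop}\label{reduction}
The group $\Gamma$ is conjugate into $\SO_3\times\SO_4$.
\end{prop}

\begin{proof}
Assume that it is not. We shall contradict \eqref{count1}, computing $\sy(W)$ by \eqref{sadd} and Lemma~\ref{minimal}\,(ii). By Lemmas~\ref{line} and \ref{cross}\,(ii), $W$ has no orthogonal summand of dimension $1$ or $3$, hence none of odd dimension.

Suppose first that it has none of dimension $4$. If $W$ is minimal, then $\sy(W)=1\le\sy(E)$. Otherwise $W$ is the orthogonal sum of two minimal summands, of dimensions $2$ and $6$. Their irreducible constituents have dimensions $\le2$ and $\ge3$ respectively, so $\sy(W)=2$. But $\sy(E)\ge2$ by Lemma~\ref{cross}\,(i).

Suppose now that $W$ has an orthogonal summand $U$ of dimension $4$. By Lemma~\ref{cross}, the character $\delta=\det U$ is nontrivial and
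\[E\simeq\delta\perp\Lambda^2U,\qquad W\simeq U\oplus(\delta\otimes U).\]
If $U$ were the orthogonal sum of two stable planes $U_1$ and $U_2$, then $\delta\perp\Lambda^2U_1\perp\Lambda^2U_2$ would be an orthogonal summand of $E$ of dimension $3$ and determinant $\delta^2=1$, contrary to our assumption. So $U$ is minimal. It is not of the form $I\oplus I^*$, since $\delta\neq1$, so it is irreducible.

If $U\not\simeq\delta\otimes U$, then $\sy(W)=2\le\sy(E)$. If $U\simeq\delta\otimes U$, then $\sy(W)=3$, and there is $T\in\GL(U)$ with $Tg=\delta(g)gT$ for all $g\in\wG$. By Schur's lemma we may assume $T^2=1$. The two eigenspaces $U_\pm$ of $T$ are permuted transitively by $\wG$, so $\Lambda^2U_+\oplus\Lambda^2U_-$ is a stable plane in $\Lambda^2U$. By Lemma~\ref{minimal}\,(ii), the $6$-dimensional semisimple representation $\Lambda^2U$ is not minimal. Hence $\sy(E)\ge3$.
\end{proof}

\subsection{Comparison of $X$, $Y$ and $Z$}\label{step2}
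We may now assume $\Gamma\subset\SO_3\times\SO_4$, and we view $X,Y,Z,F$ as representations of $\Gamma$. By (S), $X$ and $F$ are semisimple. The next lemma is a special case of results of Serre (see \cite{Se}), to whom the trace argument is due.

\begin{lemma}
The representations $Y$ and $Z$ are semisimple.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $Z=\ad C$. We view $B$ and $C$ as representations of the inverse image of $\Gamma$ in $\SL_2(k)^3$. If $C$ is irreducible, then $Z$ has no stable isotropic line, as such a line would be spanned by a nilpotent matrix with stable kernel. So every stable subspace of $Z$ is nondegenerate, and has a stable complement.

If $C$ has a stable line $L$, choose an equivariant projector of $F=C\otimes B^*$ onto $L\otimes B^*$. Half its partial trace over $B^*$ is an equivariant projector of $C$ onto $L$. So $C$, and hence $Z$, is a sum of characters.
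\end{proof}

By Proposition~\ref{crit}\,(ii), $X$ is isomorphic neither to $Y$ nor to $Z$. All three have dimension $3$ and determinant $1$, so
\begin{equation}\label{nocommon}
\text{no summand of $X$ of dimension $\ge2$ embeds in $Y$ or in $Z$.}
\end{equation}

\begin{prop}\label{key}
Up to exchanging $Y$ and $Z$, there is a character $\epsilon$ occurring in $X$ such that $\epsilon^2=1$ and $Y\simeq1\oplus\epsilon\oplus\epsilon$.
\end{prop}

\begin{proof}
By Proposition~\ref{crit}\,(i), the representations
\[(X\otimes X)\oplus(Y\otimes Z)\qquad\text{and}\qquad X\otimes(Y\oplus Z)\]
have the same characteristic polynomials. The second is the summand $X\otimes\Lambda^2F$ of $\Lambda^3E$, so it is semisimple. Write $m_X(\sigma),m_Y(\sigma),m_Z(\sigma)$ for the multiplicities of an irreducible representation $\sigma$. As $X,Y,Z$ are semisimple and selfdual, \eqref{BN} reads
\begin{equation}\label{count2}
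\sum_\sigma\bigl(m_X(\sigma)-m_Y(\sigma)\bigr)\bigl(m_X(\sigma)-m_Z(\sigma)\bigr)\le0 .
\end{equation}
Some isotypic component of $X$ embeds neither in $Y$ nor in $Z$. Otherwise we could write $X=X'\oplus X''$ with $X'$ embedding in $Y$ and $X''$ in $Z$, against \eqref{nocommon}. So the sum \eqref{count2} has a positive term, and therefore a negative one. Up to exchanging $Y$ and $Z$, some irreducible $\epsilon$ satisfies
\[m_Y(\epsilon)>m_X(\epsilon)>m_Z(\epsilon).\]
Thus $\epsilon$ occurs in $X$, and at least twice in $Y$. As $Y$ is selfdual of dimension $3$, $\epsilon$ is a selfdual character, and $\det Y=1$ gives $Y\simeq1\oplus\epsilon\oplus\epsilon$.
\end{proof}

\subsection{End of the proof}\label{step3}
The exchange of $Y$ and $Z$ is a conjugation in $\SO(E)$, so we may assume that the conclusion of Proposition~\ref{key} holds. By Lemma~\ref{minimal}\,(i), $Y$ fixes an invertible matrix of trace zero. Diagonalizing this matrix by a further conjugation, we may assume that $b$ is diagonal throughout $\Gamma$. We are then in the situation of \eqref{levi}:
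\[E\simeq X\oplus P\oplus P^*,\qquad\det P=\epsilon,\qquad Z=\ad P .\]
By Lemma~\ref{minimal}\,(i) again, $X=\epsilon\perp H$ for an orthogonal plane $H$ with $\det H=\epsilon$.

\medskip
\emph{Case 1: $H$ and $Z$ have a common irreducible constituent $\zeta$.} By \eqref{nocommon}, $\zeta$ is a character. We have $\zeta^2=1$, since otherwise $\zeta\oplus\zeta^{-1}$ would embed in both $X$ and $Z$. Put $\mu=\epsilon\zeta$, so that $X\simeq\epsilon\oplus\mu\oplus\epsilon\mu$. By Lemma~\ref{minimal}\,(i), there is an invertible $\theta\in M^0$ with
\[P(\gamma)\,\theta\,P(\gamma)^{-1}=\zeta(\gamma)\,\theta\qquad(\gamma\in\Gamma).\]
In an eigenbasis of $\theta$, the matrix $P(\gamma)$ is diagonal if $\zeta(\gamma)=1$ and antidiagonal otherwise. So $P$ maps $\Gamma$ into $\OO_2^\pm(k)$, with determinant $\epsilon$ and similitude factor $\mu$. By Lemma~\ref{conj}, the inclusion of $\Gamma$ in $\SO(E)$ is conjugate to $\rho_2\circ P$. Proposition~\ref{dihedral} shows that (c) or (d) holds.

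\medskip
\emph{Case 2: $H$ and $Z$ have no common irreducible constituent.} The group $\Gamma_0=\ker\epsilon$ acts on the two isotropic lines of $H$ by characters $\lambda$ and $\lambda^{-1}$, and the elements outside $\Gamma_0$ exchange these lines. So $H=\lambda\oplus\lambda^{-1}$ if $\epsilon=1$, and otherwise $H$ is induced from either of $\lambda^{\pm1}$. In both cases, Frobenius reciprocity shows that neither of $\lambda^{\pm1}$ occurs in $Z_0:=Z_{|\Gamma_0}$. Moreover $\lambda\neq1$, since otherwise $H\simeq1\oplus\epsilon$ and $X\simeq Y$.

Let $\gamma\in\Gamma_0$, so that $Y(\gamma)=1$. If $\lambda(\gamma)\neq1$, then Proposition~\ref{crit}\,(i) shows that $Z(\gamma)$ has the eigenvalues $\lambda(\gamma)^{-1},1,\lambda(\gamma)$. Hence, whether or not $\lambda(\gamma)=1$, the element $\gamma$ has the same eigenvalues on $Z_0\oplus\lambda^2$ as on $(\lambda\otimes Z_0)\oplus\lambda^{-1}$. These semisimple representations are therefore isomorphic. As $\lambda^{-1}$ does not occur in $Z_0$, we obtain
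\[\lambda^2=\lambda^{-1}\qquad\text{and}\qquad Z_0\simeq\lambda\otimes Z_0 .\]
Thus $\lambda$ has order $3$, and $\mathrm{char}\,k\neq3$. The group $N=\ker\lambda$ is the kernel of $H$, and $\Gamma/N$ is $\Z/3\Z$ or $\mathfrak S_3$ according as $\epsilon$ is trivial or not.

Choose an invertible $T$ with $TZ(\gamma)=\lambda(\gamma)Z(\gamma)T$ for $\gamma\in\Gamma_0$. Its set of eigenvalues is stable under the cube roots of unity, so $T$ has three eigenlines. They are preserved by $N$ and permuted cyclically by $\Gamma_0/N$. The three characters of $N$ on these lines are conjugate under $\Gamma_0$. One of them has square $1$, as $Z$ is selfdual of odd dimension, so all of them do. They are nontrivial, as otherwise $Z_0$ would be the regular representation of $\Gamma_0/N$ and would contain $\lambda$. Their product is $1$, so they are distinct and the three lines are orthogonal.

Hence $K=Z(N)$ is the Klein group of all diagonal matrices of $\SO(M^0)$ in some orthonormal basis. Its normalizer in $\SO(M^0)$ is the group $\Sigma\simeq\mathfrak S_4$ of signed permutation matrices of determinant $1$, so $Z(\Gamma)\subset\Sigma$. The induced morphism
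\[\Gamma/N\longrightarrow\Sigma/K\simeq\mathfrak S_3\]
is injective on $\Gamma_0/N$, hence injective. It follows that $Z(\Gamma)$ is $\mathfrak A_4$ or $\mathfrak S_4$, and that $X$ is the pullback of $\sgn\oplus H_0$ along $Z=\ad P$, with $\epsilon=\sgn\circ Z$. In particular $\ker P$ acts trivially on $E$. So $P$ embeds $\Gamma$ in
\[G=\{\,p\in\GL_2(k)\ :\ \Ad p\in\Sigma,\ \ \det p=\sgn(\Ad p)\,\},\]
a group of order $48$ with $G/\{\pm1\}=\Sigma$. If $n\in N$ and $Z(n)\neq1$, then $P(n)$ has trace $0$ and determinant $1$, so $P(n)^2=-1$. Therefore $P(\Gamma)$ is $G$ or $G\cap\SL_2(k)$.

It remains to recognize $G$. The representation $\ad P_0$ embeds $\GL_2(\Z/3\Z)/\{\pm1\}\simeq\mathfrak S_4$ in $\SO(M^0)$. The normal Klein subgroup of its image is diagonal in some orthonormal basis. After conjugating $P_0$, this subgroup is $K$, and the image is then $\Sigma$. Since $\det P_0=\sgn$, the faithful representation $P_0$ maps $\GL_2(\Z/3\Z)$ into $G$, and onto $G$ as the orders agree. Thus $P_0^{-1}\circ P$ identifies $\Gamma$ with $\GL_2(\Z/3\Z)$ or $\SL_2(\Z/3\Z)$, in such a way that $E\simeq\sgn\oplus H_0\oplus P_0\oplus P_0^*$. By Lemma~\ref{conj}, (b) holds.

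\medskip
This proves Theorem~\ref{main}, which by Remark~\ref{type} is Theorem~\ref{B}. The semisimplicity of $\Sym^2E$, which is part of (S), has not been used.\qed

\section{Proof of Theorem \ref{A}}

Take $k=\CC$, and identify $W$ with the complexification of Cayley's algebra $W_\R$. The group $\Spin(7)$ preserves $W_\R$, and the proof of Lemma~\ref{line} applies over $\R$ without change. So $\Gamma\subset\SO(7)$ lies in a $\Gtwo$-subgroup of $\SO(7)$ if and only if $\wG$ stabilizes a line of $W_\R$. Now if $\wG$ stabilizes a nonisotropic line of $W$, it acts there by a character with values $\pm1$, whose eigenspace is defined over $\R$. Hence $\Gamma$ lies in a $\Gtwo$-subgroup of $\SO(7)$ if and only if it lies in one of $\SO(E)$.

Let $\Gamma$ be as in Theorem~\ref{A}. Its elements are of type $\Gtwo$ by Remark~\ref{type}, and (S) holds because the representations in question are unitary. So Theorem~\ref{main} applies. In case (d), the group $\Delta$ has compact closure, since $P$ is a subrepresentation of $E$. We may therefore conjugate it into the maximal compact subgroup $\OO(2)^\pm$ of $\OO_2^\pm(\CC)$.

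On $\GL_2(\Z/3\Z)$ and on $\OO(2)^\pm$, the representations $X\oplus P\oplus P^*$ of \S\ref{examples} are defined over $\R$: the summand $X$ is real, and $P\oplus P^*$ is the complexification of the real space underlying $P$. This gives the embeddings $\rho_1$ and $\rho_2$ of the introduction, and $\rho_0$ is a restriction of $\rho_2$ by Proposition~\ref{dihedral}. Finally, two morphisms into $\SO(7)$ which are isomorphic over $\CC$ are isomorphic over $\R$. They are then conjugate in $\SO(7)$, by the proof of Lemma~\ref{conj} with $h$ the positive square root. So cases (b), (c) and (d) give exactly the list of Theorem~\ref{A}.\qed

\end{document}
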